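\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb R}
\def\H{{\cal H}}
\def\W{{\cal W}}
\def\O{{\cal O}}
\def\bV{\overline V_+}
\def\tp{\tilde\varphi}
\def\eps{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lab}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{On the rigidity of the Moyal twist and the physical content of $\star$-local QFT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We examine, without perturbation theory, the Wightman-type axioms proposed by Fiore and Wess for quantum field theory (QFT) with twisted Poincar\'e symmetry. We allow fields of any spin. We also replace the Moyal phase $p\theta q/2$ by an arbitrary real analytic function $B(p,q)$ of polynomial growth, antisymmetric and odd in each argument, with no cocycle condition. We prove that either the field is a twisted generalized free field or $B$ is bilinear: the existence of one non-free solution forces the Moyal twist. The proof needs neither particles nor a mass gap. In both cases the $\star$-Wightman functions are those of an ordinary local field on the same Hilbert space, and the two fields have the same Haag--Ruelle scattering operator. This classifies all solutions of the axioms. If locality is demanded only of the $\star$-Wightman functions, non-free fields admit exactly the kernels $h(p)\cdot q-h(q)\cdot p$, and scattering is again undeformed.
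\end{abstract}

\section{Introduction}

Noncommuting coordinates were first put forward as a remedy for ultraviolet divergences \cite{Sny}, and later motivated by gravity \cite{DFR}. The best studied case is Moyal space,
\be
[\hat x^\mu,\hat x^\nu]=i\theta^{\mu\nu},
\ee
which is covariant under a Drinfeld twist of the Poincar\'e group \cite{Oec,CKNT}. Fiore and Wess \cite{FW} and Fiore \cite{Fio} enforced this covariance by inserting $\star$-products also between fields at different points. For scalar fields, free or perturbatively interacting, they found undeformed $n$-point functions. Fiore suggested that the theory is physically equivalent to the commutative one. He left open the relation to the $S$-matrix and the twisted transformation law of the fields. The later work that concerns us follows three lines.

\subsubsection*{Braided quantization}

The perturbative result has been recovered in the braided Batalin--Vilkovisky formalism \cite{Bog} and extended to other noncommutative spacetimes \cite{FM}; see also \cite{HM}. In these works the deformation and the action are fixed at the outset.

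\subsubsection*{Deformations of a given Wightman theory}

Grosse and Lechner \cite{GL} and Soloviev \cite{Sol} showed that every Wightman theory has a Moyal deformation on its own Hilbert space, an instance of warped convolution \cite{BS}. Balachandran, Padmanabhan and de Queiroz computed twisted amplitudes in the LSZ formalism \cite{BPQ}. These works contain much of the Moyal case of our Theorem 2.

\subsubsection*{General exchange phases}

Lechner \cite{Lec}, whose work is the closest to ours, found that free fields can be twisted with a large family of kernels that are not bilinear. This suggests a way around the conclusion of \cite{Fio}: keep the axioms and change the kernel. Associativity of the product {\it at one point} leads back to the Moyal commutator \cite{GLV}, but the axioms only multiply fields at different points. Known obstructions of a similar flavour \cite{CM,BBS} assume massive particles and constrain their scattering. To our knowledge, the kernels compatible with a field that is not generalized free had not been determined.

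\medskip
We determine them here, and we show that none gives new scattering. The main new results are the rigidity statements, Theorems 1 and 3. Section \ref{s2} introduces the kernels. Section \ref{s3} gives the axioms, the theorems and some first consequences. In section \ref{s4} we prove that the field is free or the kernel is Moyal's. In section \ref{s5} we construct the underlying local theory, compute the $S$-matrix and treat the weaker form of locality. Section \ref{s6} draws the conclusions.

\section{Twisting with a general kernel}\label{s2}

The metric is $(+,-,-,-)$, gradients are defined by $df(v)=\nabla f\cdot v$, and Lorentz transformations are proper and orthochronous. For plane waves in two sets of coordinates we put
\be
e^{ip\cdot x}\star e^{iq\cdot y}=F(p,q)\,e^{ip\cdot x+iq\cdot y},\qquad F(p,q)=e^{-iB(p,q)} .
\ee
Throughout, $B$ is real valued and real analytic on $\R^8$, is polynomially bounded together with each of its derivatives, and satisfies
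\be
B(p,q)=-B(q,p)=-B(-p,q). \label{odd}
\ee
These are essentially the identities used for free fields in \cite{Lec}. They imply $B(p,0)=B(p,\pm p)=0$. The Moyal kernel is $B=p\theta q/2$. Other examples are $\sin(p\theta q)$ and $(p^2-q^2)\,p\cdot q$.

\subsubsection*{Several spacetime variables}

The $\star$-product of $n$ functions of $n$ different variables multiplies the Fourier transform by
\be
F_n(p_1,\dots,p_n)=\prod_{i<j}F(p_i,p_j).
\ee
This rule is associative for every $B$, and multiplication by $F_n$ is an automorphism of Schwartz space.

For a distinguished pair of momenta we write
\be
Q=p+q,\qquad r=(p-q)/2 .
\ee
The variable dual to $r$ is $\xi=x-y$. A tempered distribution in $p,q$, and possibly other momenta, is called {\bf causal} if its Fourier transform vanishes for $\xi^2<0$. Multipliers independent of $r$ preserve causality.

We shall use the following facts about a real analytic function $f$ on $\R^4$.

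\lab{A.} {\it If $f$ vanishes on uncountably many Lorentz orbits, then $f=0$. If it is constant on each of uncountably many orbits, it is Lorentz invariant. If it is invariant and odd, then $f=0$.}

\smallskip
Indeed, uncountably many of the orbits are of one type: future timelike, past timelike or spacelike. On each ray of that type $f$ has uncountably many zeros, so $f$ vanishes on an open set. The second statement follows by considering $f\circ\Lambda-f$. The third holds because $x$ and $-x$ lie on the same orbit when $x$ is spacelike.

\section{The axioms and their first consequences}\label{s3}

We keep the labels of \cite{Fio}.

\lab{QM1.} The states form a separable Hilbert space $\H$.

\lab{QM2.} Translations act by strongly continuous unitaries $U(a)=e^{iP\cdot a}$ with spectrum in the closed forward cone $\bV$. The invariant vectors are the multiples of a unit vector $\Omega$.

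\lab{QM3.} There are finitely many hermitian, translation covariant, operator valued tempered distributions $\varphi^\alpha(x)$. They have a common invariant domain containing $\Omega$, and $\Omega$ is cyclic for them.

\medskip
The index $\alpha$ carries a representation of $SL(2,\mathbb C)$. A component is Bose or Fermi according as $-1\in SL(2,\mathbb C)$ acts on it as $+1$ or $-1$. We put $\eps=-1$ for a pair of Fermi components and $\eps=1$ otherwise. Indices are mostly suppressed.

Write $\varphi(x)=\int d^4p\,e^{ip\cdot x}\tp(p)$, and $\tp(k)=\tp(k_1)\cdots\tp(k_n)$ for a list $k$ of momenta. For a Schwartz function $g$ of $n$ momenta put
\be
\varphi(g)=\int g(k)\,\tp(k)\,d^{4n}k,\qquad
\omega_n(g)=(\Omega,\varphi(g)\Omega),\qquad \W_n=F_n\,\omega_n .
\ee
Then $\varphi(g)^\dagger=\varphi(g^*)$ on the domain, where $g^*(k_1,\dots,k_n)=\overline{g(-k_n,\dots,-k_1)}$ with the indices reversed. The $\W_n$ are the {\it $\star$-Wightman functions}, the vacuum expectation values of $\varphi(x_1)\star\dots\star\varphi(x_n)$. Here $\star$ acts on the spacetime arguments only, as in the Remark in section 4 of \cite{Fio}.

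\lab{W4. (Lorentz covariance)} The $\W_n$ are $SL(2,\mathbb C)$ covariant.

\lab{R2$_\star$. (Locality)} $\varphi^\alpha(x)\star\varphi^\beta(y)=\eps\,\varphi^\beta(y)\star\varphi^\alpha(x)$ for $(x-y)^2<0$. That is,
\be
C^{\alpha\beta}(p,q)=F(p,q)\,\tp^\alpha(p)\tp^\beta(q)-\eps F(q,p)\,\tp^\beta(q)\tp^\alpha(p)
\ee
is causal.

\medskip
We assume neither a Lorentz action on $\H$ nor positivity or clustering of the $\W_n$. We call $\W$ {\it generalized free} if it is obtained from $\W_1,\W_2$ by Wick's rule.

\lab{Theorem 1.} {\it Assume QM1--3, W4 and R2$_\star$. Then $\W$ is generalized free, or $B(p,q)=p\theta q/2$ for some real antisymmetric $\theta$.}

\lab{Theorem 2.} {\it Under the same assumptions, the $\W_n$ are the Wightman functions of an ordinary local, Poincar\'e covariant field $\psi$ on $\H$. It has the same vacuum and translations as $\varphi$, and
\be
\psi(g)\Omega=\varphi(F_ng)\Omega . \label{untwist}
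\ee
For the particles that the fields create on isolated mass shells, the Haag--Ruelle limits of $\varphi$ exist and define the same scattering operator as those of $\psi$. Conversely, let $\psi$ be a Wightman field, and suppose that $B$ is bilinear or $\psi$ is generalized free. Then (\ref{untwist}) defines a solution $\varphi$ of the axioms.}

\medskip
One may instead impose locality on the $\star$-Wightman functions. For lists $l,k$ of momenta,
\be
\W(l,p,q,k)-\eps\W(l,q,p,k)=M(l,p,q,k)\,\big(\Omega,\tp(l)\,C(p,q)\,\tp(k)\Omega\big), \label{M}
\ee
where the phase $M$ collects all the factors $F$ other than $F(p,q)$.

\lab{W5. (Locality of $\W$)} The left side of (\ref{M}) is causal.

\lab{Theorem 3.} {\it Assume QM1--3, W4 and W5. Then $\W$ is generalized free, or
\be
B(p,q)=h(p)\cdot q-h(q)\cdot p \label{hfam}
\ee
with $h:\R^4\to\R^4$ odd and analytic, with polynomially bounded derivatives. Theorem 2 holds for these axioms, with ``bilinear'' replaced by ``of the form (\ref{hfam})''. For such $B$ the phase $F_n$ in (\ref{untwist}) is to be replaced by $E_n$ of (\ref{En}).}

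\medskip
Let $\Sigma_n$ be the support of the vector valued distribution $\tp(k_1)\cdots\tp(k_n)\Omega$, and $S_n$ that of $C(p,q)\tp(k_1)\cdots\tp(k_n)\Omega$, in each case taking the union over the indices. Up to phases, the scalar products of these distributions with the vectors $\varphi(g)\Omega$ are $\W$ and the left side of (\ref{M}). So W4 implies that {\bf $\Sigma_n$ and $S_n$ are Lorentz invariant}.

Fix a spacelike vector $e$. Let $g_\lambda$ denote $g$ multiplied by $e^{i\lambda e\cdot k_j}$ for each $j$ in a chosen group of arguments. This translates the corresponding fields by $\lambda e$. The next two statements hold under either R2$_\star$ or W5.

\lab{C1. (Asymptotic exchange)} {\it Suppose that exactly one of two neighbouring fields is translated. Then in $\omega_n(g_\lambda)$ one may replace $\tp^\alpha(p)\tp^\beta(q)$ by $\eps\, e^{2iB(p,q)}\tp^\beta(q)\tp^\alpha(p)$, with an error tending to zero as $\lambda\to\infty$.}

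\pf The error is $T(g'_\lambda)$, where $T$ is causal and the Schwartz function $g'$ is $g$ times a phase. Choose $\chi\in C_c^\infty$ supported in the spacelike region and equal to $1$ near $\pm e$. In position space $T$ annihilates $\chi(\xi/\lambda)g'_\lambda$. The rest, $(1-\chi(\xi/\lambda))g'_\lambda$, tends to zero in Schwartz space. \qed

\noindent{\bf C2. (Clustering)} {\it If the first $m$ of $m+n$ fields are translated, then}
\be
\lim_{L\to\infty}\frac1L\int_0^L\omega_{m+n}(g_\lambda)\,d\lambda=(\omega_m\otimes\omega_n)(g).
\ee

\pf For $g=u\otimes v$ the mean ergodic theorem gives the limit $(\varphi(u^*)\Omega,\Pi\varphi(v)\Omega)$, where $\Pi$ projects onto the vectors fixed by all $U(\lambda e)$. The integrand is bounded by $\|\varphi(u^*)\Omega\|\,\|\varphi(v)\Omega\|$. By the kernel theorem the limit therefore exists for all $g$ and is a tempered distribution.

On its support the total momenta of the two groups are opposite, and that of the second group lies in $\bV$. By C1 we may exchange the groups at the cost of a phase, so that of the first lies in $\bV$ too. Both must vanish. Thus $\Pi\varphi(v)\Omega$ is translation invariant, and $\Pi$ is the projection onto $\Omega$. \qed

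The next statement is the source of the rigidity. It says that locality must survive the presence of distant spectators.

\lab{C3. (Spectators)} {\it Assume R2$_\star$. Let $k\in\Sigma_m$ and $b(p)=2\sum_jB(p,k_j)$. Then $e^{iN[b(p)+b(q)]}C(p,q)$ is causal for every integer $N\ge0$.}

\pf For any list $k$, let $\tau_k$ multiply a test function $s(p_1,\dots,p_n)$ by $\prod_{i,j}e^{2iB(p_i,k_j)}$. Let $t$ have definite Fermi parity and satisfy $\varphi(t)=0$ as an operator. Put $s=u\otimes t\otimes v$, where $u,v$, and $g',g$ below, have a single component each and $g$ has $m$ arguments. Then
$$
\omega(g'_\lambda\otimes s\otimes g_\lambda)=0 .
$$
Move $g_\lambda$ to the left of $s$ by C1 and average over $\lambda$ by C2. This gives $\omega(g'\otimes\mu g)=0$, where $\mu(k)=\omega(\tau_ks)$ is a smooth multiplier.

Since $g',g$ are arbitrary, $\mu(k)\tp(k)\Omega=0$, so $\mu$ vanishes on $\Sigma_m$. Now $\tau_ks=\tau_ku\otimes\tau_kt\otimes\tau_kv$ and $\tau_k$ is invertible. Hence $\varphi(\tau_kt)=0$ for $k\in\Sigma_m$. Apply this $N$ times to the relations R2$_\star$. \qed

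\section{Free or interacting fields}\label{s4}

Either every $S_n$ lies in $\{Q=0\}$ or some $S_n$ does not. We show that these two cases give the two alternatives of Theorem 1.

\subsubsection*{Commutators carrying no momentum}

Suppose that every $S_n$ lies in $\{Q=0\}$. We adapt the classical argument for generalized free fields \cite{Gre}, using only C1 and C2 in place of locality.

The smeared vector $C(t)\Omega$ has zero momentum. By QM2,
\be
C(p,q)\Omega=c_0(p)\,\delta(p+q)\,\Omega \label{cvac}
\ee
for a numerical distribution $c_0$. By W4, $c_0=0$ if just one of the two components is Fermi.

Translate both arguments of $C$. The function $(\Omega,\varphi(u)C(t_\lambda)\varphi(v)\Omega)$ is a polynomial in $\lambda$, because the distribution is supported at $Q=0$. By C1 we may move $C$ to the right of $\varphi(v)$ and then use (\ref{cvac}). The exchange phases cancel at $q=-p$, by (\ref{odd}). So the polynomial tends to $\omega(u\otimes v)(\Omega,C(t)\Omega)$ and is therefore constant. Hence $C(p,q)=c_0(p)\delta(p+q){\bf 1}$, and (\ref{M}) becomes
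\be
\W(l,p,q,k)-\eps\W(l,q,p,k)=c_0(p)\,\delta(p+q)\,\W(l,k). \label{ccr}
\ee

Subtracting constants from the fields preserves the axioms, so assume $\W_1=0$. With the usual Fermi signs, put
$$
\Delta_n=\W_n-\sum_{j\ge2}\pm\,\W_2(p_1,p_j)\,\W_{n-2}(\text{remaining momenta}).
$$
By the spectrum condition, $p_1\in-\bV$ on the support of $\Delta_n$. Moving $p_1$ to the last place with (\ref{ccr}) gives
$$
\Delta_n=\pm\W_n(p_2,\dots,p_n,p_1)+\sum_{j\ge2}\pm\,\W_2(p_j,p_1)\,\W_{n-2},
$$
so also $p_1\in\bV$ there. Thus $\Delta_n$ is supported at $p_1=0$, and it depends polynomially on a translation $\lambda e$ of the first field. By C2 and $\W_1=0$, the mean of this polynomial tends to zero. Hence $\Delta_n=0$, and {\bf $\W$ is generalized free}.

\subsubsection*{Supports of causal distributions}

The second case requires three lemmas. The first two rest on the following properties of the analytic wave front set $WF_A$ \cite[Lemma 8.4.17, Theorem 8.5.6]{Hor}. For an earlier use of $WF_A$ in axiomatic QFT see \cite{Sol2}.

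\begin{enumerate}
\item[(H1)] If $u$ is tempered, every covector in $WF_A(\hat u)$ lies in the limit cone of ${\rm supp}\,u$. This is the set of limits of sequences $t_jx_j$ with $x_j\in{\rm supp}\,u$ and $0<t_j\to0$.
\item[(H2)] Let $f$ be real valued and analytic near $z\in{\rm supp}\,u$, with $df(z)\ne0$. If $f$ has a local extremum on ${\rm supp}\,u$ at $z$, then $(z,\pm df(z))\in WF_A(u)$.
\end{enumerate}

\lab{Lemma 1.} {\it Let $c$ be causal, and let a real analytic $f$ have a local extremum on ${\rm supp}\,c$ at $z$.

(a) $\nabla_rf(z)$ is not spacelike.

(b) Let $\gamma$ be real analytic with polynomially bounded derivatives, and let $e^{iN\gamma}c$ be causal for all integers $N\ge0$. If $\nabla_rf(z)\neq0$, then $\nabla_r\gamma(z)$ is a multiple of $\nabla_rf(z)$.}

\pf Part (a) is immediate from (H1) and (H2). For (b), add a real variable $s$ and consider the tempered distribution
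$$
u=c\,\sum_{j\in\mathbb Z}\delta(s-\gamma-2\pi j)=\frac1{2\pi}\sum_{N\in\mathbb Z}e^{iN(\gamma-s)}\,c .
$$
The terms with $N\geq0$ are causal. The others have Fourier transforms supported where the variable $\sigma$ dual to $s$ has one fixed sign. By (H1), the covectors in $WF_A(u)$ with spacelike $r$-component all lie in one of the half-spaces $\sigma\ge0$, $\sigma\le 0$.

Near $(z,\gamma(z))$ the function $s-\gamma$ vanishes on ${\rm supp}\,u$. So for every real $t$, of either sign, $tf+s-\gamma$ has a local extremum on ${\rm supp}\,u$ there. By (H2), both covectors $\pm(t\,df-d\gamma,\,1)$ lie in $WF_A(u)$, and one of them is outside that half-space. Hence $t\nabla_rf-\nabla_r\gamma$ is never spacelike. In every $2$-plane the spacelike vectors form a nonempty, open, symmetric cone, so the two gradients are linearly dependent. \qed

The next proof begins with a variant of the double cone theorem of Vladimirov and Borchers \cite{Bor}.

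\lab{Lemma 2.} {\it Let $c(l,p,q,k)$ be causal, with Lorentz invariant support $S$ not contained in $\{Q=0\}$. Suppose that $p+K\in\bV$ or $q+K\in\bV$ at each point of $S$, where $K=\sum_j k_j$. Then there is a set $X\subset S$ with these properties:

(i) at each point of $X$, the vectors $p,q$ span a timelike plane;

(ii) $(p^2,q^2)$ takes uncountably many values on $X$;

(iii) each point of $X$ is a limit of points $z'\in S$ at which some real analytic $f$ with $\nabla_rf(z')\ne0$ has a local minimum on $S$.}

\pf Write $y=(l,k,Q)$ and $r=(r^0,\mathbf r)$, and use Euclidean norms. Choose $(y_0,r_0)\in S$ with $Q_0\neq0$. By Lorentz invariance we may take $Q_0$ proportional to $(1,0,0,0)$, $(0,0,0,1)$ or $(1,0,0,1)$.

We first show that for each $\mathbf a\in\R^3$ the line $\{y=y_0,\ \mathbf r=\mathbf a\}$ meets $S$. For $L>0$ the proper function
$$
|\mathbf r-\mathbf a|+\tfrac12\sqrt{1+(r^0)^2}+L|y-y_0|^2
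$$
attains its minimum on $S$. Where $\mathbf r\ne\mathbf a$ it is analytic with spacelike $r$-gradient. By Lemma 1(a), the minimizers have $\mathbf r=\mathbf a$. The minimum is bounded independently of $L$, by the value at $(y_0,r_0)$. As $L\to\infty$, a subsequence of minimizers thus converges to a point of $S$ on the line.

By the hypothesis on $S$, there is $R_0\ge0$ such that
\be
|r^0|\ge|\mathbf r|-R_0\qquad\text{whenever }(y_0,r)\in S. \label{gap}
\ee
For $|\mathbf a|>R_0$, choose a point $z_{\mathbf a}$ of $S$ on the line with the least $|r^0|$. Its $r^0$ is nonzero; let $\eta$ be its sign. Minimize
$$
f_L=\eta r^0+L\big(|\mathbf r-\mathbf a|^2+|y-y_0|^2\big)
$$
on $S\cap\{\eta r^0\ge0\}$. Since $\min f_L\le f_L(z_{\mathbf a})$, the minimizers converge to $z_{\mathbf a}$ as $L\to\infty$. For large $L$ they have $\eta r^0>0$, so they are local minimizers on $S$. This gives (iii) for $z_{\mathbf a}$.

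In the three cases for $Q_0$, the plane spanned by $Q_0$ and $r$ is timelike if, respectively,
$$
\mathbf r\ne0,\qquad |r^0|>|(r^1,r^2)|,\qquad |r^0|>|r^3| .
$$
By (\ref{gap}), the relevant condition holds at $z_{\mathbf a}$ for all $\mathbf a$ in some nonempty open subset of $\{|\mathbf a|>R_0\}$. Let $X$ consist of these points. Prescribing $p^2,q^2$ fixes $r^2$ and $r\cdot Q_0$. This confines $r$ to a surface whose projection to $\R^3$ has measure zero. Countably many such projections cannot cover an open set, which proves (ii). \qed

\subsubsection*{A functional equation}

For a function $b$ on $\R^4$ put
\be
D_\Lambda(p,q)=\Lambda^{-1}\big[\nabla b(\Lambda p)-\nabla b(\Lambda q)\big].
\ee
The following lemma is an off-shell relative of Boltzmann's theorem on collision invariants.

\lab{Lemma 3.} {\it Let $b$ be odd and real analytic. Consider a family of pairs $(p,q)$ spanning timelike planes, on which $(p^2,q^2)$ takes uncountably many values. Suppose that for each pair the vectors $D_\Lambda(p,q)$, as $\Lambda$ varies, lie on one line through the origin. Then $b$ is linear.}

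\pf In Steps 1--3 we fix one pair. Let $\O$ be its Lorentz orbit, and $\O_p,\O_q$ the orbits of $p$ and $q$. The stabilizer of the pair is $SO(2)$, so $\O$ has dimension five. It therefore contains all nearby pairs with the same three scalar products.

\smallskip
{\it Step 1.} Let $\rho$ be the rotation by $\pi/2$ in the plane orthogonal to $p,q$. Then $D_{\Lambda\rho}=\rho^{-1}D_\Lambda$. This vector and $D_\Lambda$ are dependent, so $D_\Lambda$ has no component in that plane. Thus
\be
\nabla b(x)-\nabla b(y)\in{\rm span}(x,y)\qquad\text{for all }(x,y)\in\O. \label{span}
\ee

{\it Step 2: $b$ is affine on $\O_p$.} Let $q'$ be close to $q$, with $q'^2=q^2$ and $p\cdot q'=p\cdot q$. Let $Y(q')$ be the surface $x^2=p^2$, $x\cdot q'=p\cdot q$ near $p$. Its tangent vectors at $x$ are orthogonal to $x$ and $q'$. By (\ref{span}),
\be
b(x)=b(p)+\nabla b(q')\cdot(x-p),\qquad x\in Y(q'). \label{aff}
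\ee
By the implicit function theorem this holds in a neighbourhood of $p$ independent of $q'$. Choose $x_0\ne p$ on $Y(q)$ in this neighbourhood, so close to $p$ that $d_0=x_0-p$ is spacelike and linearly independent of $p,q$. For $d$ near $d_0$, use stereographic projection from $p$:
$$
t(d)=-\frac{2p\cdot d}{d^2},\qquad x(d)=p+t(d)\,d,\qquad \beta(d)=\frac{b(x(d))-b(p)}{t(d)} .
$$
Here $x(d)^2=p^2$, $t(d_0)=1$, and $\beta$ is homogeneous of degree one. By (\ref{aff}), $\beta(d)=\nabla b(q')\cdot d$ on the hyperplane $d\cdot q'=0$.

Given $d$ near $d_0$, the equations $q'^2=q^2$, $p\cdot q'=p\cdot q$, $d\cdot q'=0$ have a curve of solutions near $q$, since $q,p,d_0$ are independent. Distinct solutions are not parallel, because $q^2$ and $p\cdot q$ do not both vanish. So the Hessian of $\beta$ at $d$ vanishes on infinitely many hyperplanes. A nonzero quadratic form vanishes on at most two. Hence the Hessian is zero and $\beta(d)=w\cdot d$ for a constant $w$. Then $b(x)-w\cdot x$ is constant on $\O_p$ near $x_0$, and by analyticity on all of $\O_p$.

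\smallskip
{\it Step 3.} By Step 2, $\nabla b(x)=w+\kappa(x)x$ on $\O_p$, for a smooth scalar function $\kappa$. For $y\in\O_q$, (\ref{span}) puts $\nabla b(y)-w$ in ${\rm span}(x,y)$ whenever $(x,y)\in\O$. As $x$ varies, these planes have only the line $\R y$ in common. So $\nabla b(y)=w+\nu(y)y$, and $b(y)-w\cdot y$ is constant on $\O_q$ as well.

Now $D_\Lambda=\kappa(\Lambda p)\,p-\nu(\Lambda q)\,q$. By hypothesis there are constants $(a,a')\neq(0,0)$ with $a\kappa(x)=a'\nu(y)$ on $\O$. If $a=0$, then $\nu=0$. If $a\ne0$, then $\kappa$ is constant on each surface $\{x:(x,y)\in\O\}$. The tangent planes at $x$ of these surfaces span the tangent space of $\O_p$, so $\kappa$ is constant.

In either case one of $\O_p,\O_q$ is {\it flat}, by which we mean that $\nabla b(x)=w+\kappa x$ on it with $w$ and $\kappa$ constant. The orbit determines $w$, since it lies in no hyperplane.

\smallskip
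{\it Step 4.} Suppose first that the pairs provide only countably many flat orbits. Then one of these is shared by pairs with uncountably many values of $(p^2,q^2)$. For the corresponding $w$, the function $b(x)-w\cdot x$ is constant on uncountably many orbits. It is odd, so it vanishes by {\bf A}.

Suppose instead that there are uncountably many flat orbits. For a Lorentz generator $J$ put $b_J(x)=\nabla b(x)\cdot Jx$. On a flat orbit the Hessian $H$ of $b$ satisfies $HJx=\kappa Jx$, so
$$
\nabla b_J=HJx-J\nabla b=-Jw .
$$
By {\bf A}, each component of $\nabla b_J$ is Lorentz invariant. In the spacelike region we can thus write $\nabla b_J=G(x^2)$. Symmetry of the Hessian of $b_J$ makes $G'(x^2)$ parallel to every $x$ on the orbit, so $G'=0$ and $b_J$ is affine.

Fix one flat orbit and its $w$. There $b_J=w\cdot Jx$, so this identity holds everywhere. Hence $b(x)-w\cdot x$ is invariant and odd, and again it vanishes. \qed

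\subsubsection*{Commutators carrying momentum}

We complete the proof of Theorem 1. Suppose that $S_n\not\subset\{Q=0\}$. There are vectors $\Xi_{\alpha\beta\dots}\in\H$, one for each set of indices, such that
$$
c=\sum\big(\Xi_{\alpha\beta\dots},\,C^{\alpha\beta}(p,q)\,\tp(k)\Omega\big)
$$
has support exactly $S_n$. Indeed, for each rational ball meeting $S_n$, the families $\Xi$ for which $c$ vanishes on the ball form a proper closed subspace, and Baire's theorem applies. By R2$_\star$, W4 and the spectrum condition, $c$ satisfies the hypotheses of Lemma 2. Let $X$ be the resulting set.

Take any $m$ and any $k'\in\Sigma_m$, and put
$$
b=2\sum_jB(\cdot,k'_j),\qquad \gamma=b(p)+b(q).
$$
Then $\nabla_r\gamma=\nabla b(p)-\nabla b(q)$, and $e^{iN\gamma}c$ is causal for $N\ge0$ by C3. Let $z'$ and $f$ be as in Lemma 2(iii). Since $S_n$ is invariant, Lemma 1(b) applies at $\Lambda z'$ with the function $f\circ\Lambda^{-1}$. It shows that at $z'$ all the vectors $D_\Lambda$ are multiples of $\nabla_rf(z')$. Linear dependence survives limits, so the $D_\Lambda$ lie on one line at each point of $X$. By Lemma 3,
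\be
\sum_{j=1}^mB(\cdot,k'_j)\quad\text{is linear for every }k'\in\Sigma_m. \label{lin}
\ee

If $(k'_1,\dots,k'_m)\in\Sigma_m$, then $(k'_2,\dots,k'_m)\in\Sigma_{m-1}$. By induction, each summand in (\ref{lin}) is linear. For $(p,q,k)\in S_n$, one of $(p,q,k)$ and $(q,p,k)$ belongs to $\Sigma_{n+2}$. So $B(\cdot,p)$ and $B(\cdot,q)$ are linear at all points of $S_n$.

By Lemma 2(ii), these $p$ and $q$ fill uncountably many Lorentz orbits. Applying {\bf A} to the second derivatives of $B$ in its first argument, we find that $B(\cdot,p)$ is linear for all $p$. By antisymmetry {\bf $B$ is bilinear}. This proves Theorem 1.

\section{The local theory and the $S$-matrix}\label{s5}

\subsubsection*{Untwisting}

In both alternatives of Theorem 1,
\be
\Big[\prod_{i\le m<j}F(p_i,p_j)\Big]\,\W_{m+n}=\W_{m+n}. \label{cross}
\ee
For bilinear $B$ this is momentum conservation, as in \cite{GL}. For generalized free $\W$ we argue as in \cite{Lec}. In each Wick term, zero momenta and pairs lying on one side of the cut drop out of $\sum_{i\le m<j}B(p_i,p_j)$, by oddness. The pairs crossing the cut contribute $-\sum_{a,a'}B(k_a,k_{a'})$, which vanishes by antisymmetry.

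By (\ref{odd}) we have $(F_ng)^*=F_ng^*$. So (\ref{cross}) gives
\be
\W(f^*\otimes g)=\big(\varphi(F_mf)\Omega,\ \varphi(F_ng)\Omega\big). \label{pos}
\ee
Hence $\W$ is hermitian and positive. It is covariant by W4, and it has the same supports as $\omega$.

It is also local. For bilinear $B$, the phase $M$ in (\ref{M}) is independent of $r$. In the free case the commutator contains $\delta(p+q)$, on which $M$ is independent of $p,q$. In both cases R2$_\star$ is equivalent to W5.

Wightman's reconstruction theorem \cite{SW} now gives $\psi$. By (\ref{pos}), formula (\ref{untwist}) identifies its Hilbert space, vacuum and translations with those of $\varphi$. In particular the vacuum is unique and $\W$ has the cluster property.

Conversely, let $\W$ come from a Wightman field, with $B$ bilinear or $\W$ generalized free. Then (\ref{cross}) holds, so $\omega_n=\overline{F}_n\W_n$ is positive. Reconstruction gives a field $\varphi$ obeying (\ref{untwist}), QM1--3 and W4. It obeys R2$_\star$ by the equivalence just noted.

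We also obtain the transformation law deferred in \cite{Fio}. Let $g\mapsto g_{(a,A)}$ be the ordinary Poincar\'e action on test functions. The unitary representation belonging to $\psi$ satisfies
\be
U(a,A)\,\varphi(g)\Omega=\varphi\big(F_n\,(\overline F_ng)_{(a,A)}\big)\Omega .
\ee
For the Moyal kernel this is the action through the twisted coproduct.

\subsubsection*{Scattering states}

Let $K_1,\dots,K_n$ be compact boxes in momentum space. Suppose that $K_j$ meets the spectrum of $P$ only in an isolated mass shell $p^0=\epsilon_j(\mathbf p)$ of positive mass, and that the velocity sets $\{\mathbf p/\epsilon_j(\mathbf p):p\in K_j\}$ are disjoint. For smooth $g$ supported in $K_1\times\dots\times K_n$ put
$$
g^t=g\,\exp\Big[it\sum_j\big(p_j^0-\epsilon_j(\mathbf p_j)\big)\Big].
$$
The Haag--Ruelle theorem \cite{Hep} states that, in norm, for $g=f_1\otimes\dots\otimes f_n$,
\be
\lim_{t\to\pm\infty}\psi(g^t)\Omega=V_\pm\big(\psi(f_1)\Omega\otimes\dots\otimes\psi(f_n)\Omega\big). \label{HR}
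\ee
The M{\o}ller maps $V_\pm$ of $\psi$ are bounded on the $n$-th tensor power of the one-particle space.

By the Banach--Steinhaus theorem the multilinear maps $(f_1,\dots,f_n)\mapsto\psi(g^t)\Omega$ are equicontinuous. By the kernel theorem (\ref{HR}) then extends to all $g$ supported in the product of the boxes. Apply it to $\overline F_n\,f_1\otimes\dots\otimes f_n$ and use (\ref{untwist}):
\be
\lim_{t\to\pm\infty}\varphi(f_1^t)\cdots\varphi(f_n^t)\Omega
=V_\pm\,\overline F_n(P_1,\dots,P_n)\big(\psi(f_1)\Omega\otimes\dots\otimes\psi(f_n)\Omega\big). \label{HRphi}
\ee
Here $P_j$ is the momentum of the $j$-th tensor factor.

The same unitary $\overline F_n$ appears at both time directions. So $\varphi$ and $\psi$ have the same spaces of incoming and of outgoing states. The scattering operator, which sends each outgoing state to the incoming state with the same label, is {\bf the same for $\varphi$ and $\psi$}. This completes the proof of Theorem 2.

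For momenta $p\to p'$ the amplitudes are related by
\be
{\cal A}_\varphi(p';p)=F_{n'}(p')\,{\cal A}_\psi(p';p)\,\overline{F_n(p)} ,
\ee
so cross sections agree. It was asked in \cite{Fio} whether the deformation of the states created by smeared fields affects the $S$-matrix. By (\ref{HRphi}) it only relabels the asymptotic states. The nontrivial two-particle phases of \cite{GL,BS,Lec} do not contradict this. They are defined with two oppositely twisted fields, localized in opposite wedges.

\subsubsection*{Locality of the $\star$-Wightman functions only}

We prove Theorem 3. The statements C1 and C2, and the treatment of the case where all $S_n\subset\{Q=0\}$, are unchanged.

In the other case, some instance of the left side of (\ref{M}) is not supported in $\{Q=0\}$. A generic linear combination $c$ of its components has the same support as the whole family, and is causal by W5. Lemma 2 provides a set $X$.

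Call an odd real analytic function $b$ {\it conserved} if $\sum_ib(p_i)\in2\pi\mathbb Z$ on the support of every $\omega_n$. We claim that {\bf every conserved $b$ is linear}. For each $\Lambda$ the function $G_\Lambda=\sum_ib(\Lambda p_i)$ is locally constant on ${\rm supp}\,c$, and $\nabla_rG_\Lambda=D_\Lambda$. By Lemma 1(a), no real linear combination of two of the $D_\Lambda$ is spacelike at a point of $X$. Any two of them are therefore dependent, and Lemma 3 proves the claim.

Now exchange two groups of fields by C1 and apply C2. No Fermi sign arises, since odd expectation values vanish by W4. We obtain
$$
\Big[\prod_{i,j}e^{2iB(p_i,k_j)}-1\Big]\,\omega_m(p)\,\omega_n(k)=0 .
$$
So for $k\in{\rm supp}\,\omega_n$ the function $2\sum_jB(\cdot,k_j)$ is conserved, hence linear.

Let $u(q)$ be the gradient of $B(\cdot,q)$ at the origin. What we have just shown says that, for fixed $p$, the function $q\mapsto B(p,q)-p\cdot u(q)$ sums to zero over the entries of any $k\in{\rm supp}\,\omega_n$. It is conserved, hence equal to $v(p)\cdot q$. Antisymmetrizing gives (\ref{hfam}) with $h=(v-u)/2$. Both $u$ and $v$ are given by derivatives of $B$, so $h$ has the stated regularity and is odd.

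For a kernel (\ref{hfam}) put
\be
E_n(p_1,\dots,p_n)=\exp\Big[-i\sum_ih(p_i)\cdot\Big(p_i+2\sum_{j>i}p_j\Big)\Big]. \label{En}
\ee
When the total momentum vanishes, $E_n=F_n$. In $f^*\otimes g$, the momenta to the right of the argument $-p_i$ of $f^*$ then add up to $p_i+\sum_{j>i}p_j$. Since $h$ is odd, it follows that $E_{m+n}\,(f^*\otimes g)=(E_mf)^*\otimes E_ng$ at zero total momentum. Thus (\ref{pos}) holds with $E$ in place of $F$, whichever of $\omega$ and $\W$ is given. The reconstruction, its converse and (\ref{HRphi}) follow as before. This proves Theorem 3.

\lab{Remark.} Analyticity of $B$ cannot be dropped from Theorem 1. Let $\psi$ be the Wick square of a free scalar field of mass $m>0$. Let $n(p)=\chi(p^2)\,{\rm sgn}\,p^0$, with $\chi$ smooth, equal to $0$ below $m^2$ and to $1$ above $3m^2$. Then $\tilde\psi(p)$ changes the particle number by $2n(p)$, so $\sum_in(p_i)=0$ near the support of each Wightman function. For a vector $a\ne0$ take
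$$
B(p,q)=n(p)\,a\cdot q-n(q)\,a\cdot p .
$$
Conservation of $n$ and of momentum gives (\ref{cross}). The phase $M$ depends on $p,q$ only through $Q$ and $n(p)+n(q)$, and the latter is fixed by the other momenta. So the converse construction yields a solution of the axioms that is not generalized free, with a smooth kernel that is not bilinear.

\section{Conclusions. What is left of the deformation?}\label{s6}

The undeformed $n$-point functions of \cite{FW,Fio} are not an accident of perturbation theory, of scalar fields or of the Moyal kernel. For every kernel considered here, each solution of the axioms is an ordinary Wightman theory with relabelled multi-field states, and has the same scattering operator.

The Moyal kernel is moreover singled out by the dynamics. Generalized free fields tolerate every kernel, whereas any other field, even a Wick square, forces $B$ to be bilinear. If only the $\star$-Wightman functions are required to be local, exactly the family (\ref{hfam}) survives, again with no effect on scattering.

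Our arguments leave open:
\begin{enumerate}
\item twists involving Lorentz generators, such as those treated perturbatively in \cite{FM}, which do not act by multiplication in momentum space;
\item smooth kernels, where the Remark shows that conserved charges can enter;
\item kernels that depend on the species of the fields, or do not obey (\ref{odd});
\item gauge fields in indefinite metric, since positivity is used in C2.
\end{enumerate}

\end{document}
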